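\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks=true,colorlinks=true]{hyperref}
\usepackage[top=.8in,bottom=.9in,left=1.1in,right=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\e}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\R}{\mathbb R}
\newcommand{\pd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\lec}{\lesssim}
\newcommand{\cL}{\mathcal L}
\renewcommand{\div}{\mathop{\mathrm{div}}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Liouville type theorems for stationary Navier-Stokes flows with slower decay}
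\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a stationary Navier-Stokes flow in $\R^3$, or in the half space with no-slip boundary condition, is zero if
\[
\liminf_{R\to\infty}R^{-\frac{5-q}2}\int_{R<|x|<LR}|u|^q<\infty
\]
for some $1<q<3$ and $L>1$. The best previous exponent was $2-q/3$, for $3/2<q<3$. Thin annuli and logarithmic losses are also allowed. In $\R^3$ we go past the critical decay rate with no hypothesis on derivatives: the bound $|u(x)|\le C|x|^{-2/3}(\log|x|)^{1/3}$ at infinity forces $u=0$, whatever the size of $C$. Finally, a nonzero $D$-solution has Dirichlet integral at least $cR^{-1/5}$ outside $B_R$ for all large $R$. The proofs rest on a pressure estimate on well chosen spheres and on a local inequality for the head pressure.
\end{abstract}

\section{Introduction}\label{S1}
This paper concerns the stationary Navier-Stokes equations
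\begin{equation}\label{SNS}
-\De u+(u\cdot\nb)u+\nb p=0,\quad \div u=0\quad\text{in }\Om,
\end{equation}
where $\Om=\R^3$, or $\Om=\R^3_+=\{x_3>0\}$ and $u=0$ on $\pd\Om$. By a solution we mean a weak solution in $H^1_{\rm loc}(\overline\Om)$. It is smooth in $\overline\Om$, together with its pressure \cite{Galdi,Kang}. We write $\om=\curl u$. A \emph{$D$-solution} is a solution with
\[
\int_\Om|\nb u|^2<\infty,\qquad \lim_{|x|\to\infty}u(x)=0 .
\]
The Liouville problem asks whether every $D$-solution in $\R^3$ is zero. It is open.

Many of the partial results estimate the energy flux through an annulus by $R^{-1}\int_{R<|x|<2R}|u|^3$, a quantity for which the decay rate $|x|^{-2/3}$ is critical. Galdi \cite[Theorem X.9.5]{Galdi} showed that $u\in L^{9/2}(\R^3)$ implies $u=0$. Chae and Wolf \cite{CW} weakened this hypothesis by a logarithm, and Kozono, Terasawa and Wakasugi \cite{KTW} treated $L^{9/2,\infty}$ under a smallness condition. Seregin and Wang \cite{SW} gave conditions along a sequence of annuli. Our starting point is the theorem of Tsai \cite[Theorems 1.1 and 1.2]{Tsai}: in both domains, $u=0$ if
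\begin{equation}\label{Tsai-a}
\liminf_{R\to\infty}R^{-(2-\frac q3)}\int_{R<|x|<LR}|u|^q=0
\end{equation}
for some $12/5\le q\le3$ and $L>1$. He also proved that, for $\al\ge0$ and the same $q$, it is enough to have
\begin{equation}\label{Tsai-b}
\liminf_{R\to\infty}R^{\max\{\tau_1,\tau_2\}}\int_{R<|x|<R+R^{1-\al}}|u|^q=0,
\end{equation}
where, after his parameter $\delta$ is expressed through $q$,
\[
\tau_1=(2\al-1)\Big(2-\frac q3\Big),\qquad
\tau_2=\frac{6-q}2\Big(\frac{3q-1}{2q-3}\,\al-1\Big).
\]
In $\R^3$, Cho, Neustupa and Yang \cite{CNY} showed that a finite $\liminf$ in \eqref{Tsai-a} suffices for $3/2<q<3$. Cho and Yang \cite{CY} allowed the growth $R^{2-q/3}g(R)^{3-q}$ for all large $R$, where $g$ is nondecreasing, $g=o(R^{1/3})$ and $\int^\infty\frac{dR}{Rg(R)}=\infty$. They also covered $1\le q\le3/2$ when $\nb u\in L^2$. The power $2-q/3$ is the same in these three papers. For other refinements see \cite{BY,Lee,VH}.

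Two recent papers remove smallness at the critical rate by making assumptions on the vorticity. Llerena \cite{Llerena} assumes critical bounds for both $u$ and $\om$ on all large annuli. Wu \cite{Wu} proves that a solution tending to zero at infinity vanishes if $\om\in L^{s,\infty}(\R^3)$ with $9/5\le s\le1.87$. This includes the decay $|\om|\le C|x|^{-300/187}$, which is slower than the critical rate $|x|^{-5/3}$.

Our first theorem improves the powers in \eqref{Tsai-a} and \eqref{Tsai-b}. For $0<h\le R$ put
\[
A(R,h)=\{x\in\Om:\ R<|x|<R+h\},\qquad
\ka(R,h)=\max\Big\{\frac Rh,\ \frac{R^{5/2}}{h^3}\Big\}.
\]
When $h/R$ is fixed, $\ka$ stays bounded as $R\to\infty$.

\begin{theorem}[Annuli]\label{th1}
Let $u$ be a solution of \eqref{SNS} in $\R^3$ or $\R^3_+$, and let $1<q<3$. Each of the following conditions implies $u=0$.

(a) For some $L>1$,
\begin{equation}\label{th1a}
\liminf_{R\to\infty}R^{-\frac{5-q}2}\int_{R<|x|<LR}|u|^q<\infty.
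\end{equation}

(b) For some $\al\ge0$, with $\gamma=\max\{\al,3\al-\frac12\}-\frac12(1-\al)(5-q)$,
\[
\liminf_{R\to\infty}R^{\gamma}\int_{R<|x|<R+R^{1-\al}}|u|^q<\infty.
\]

(c) There are disjoint shells $A(R_j,h_j)$ with $R_j\to\infty$, and numbers $g_j>0$, such that
\[
\ka(R_j,h_j)\int_{A(R_j,h_j)}|u|^q\le h_j^{\frac{5-q}2}g_j^{\frac{3-q}2},
\qquad \sum_j\frac1{g_j}=\infty.
\]

(d) There are shells $A(R_j,h_j)$ with $R_j\to\infty$ such that
\[
\frac{\ka(R_j,h_j)}{h_j}\int_{A(R_j,h_j)}|u|^q\min\{|u|,h_j^{-1/2}\}^{3-q}\to0.
\]

If $\nb u\in L^2(\Om)$, the same holds for all $0\le q<3$.
\end{theorem}

Comments on Theorem \ref{th1}:
\begin{enumerate}
\item The exponent in \eqref{th1a} exceeds $2-q/3$ by $(3-q)/6$. For $q=2$ the admissible growth of the kinetic energy is $R^{3/2}$ instead of $R^{4/3}$. The range of $q$ is also larger than in \cite{Tsai,CNY}.

\item Part (b) improves the power in \eqref{Tsai-b} for every $\al\ge0$ and $12/5\le q<3$, because
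\[
\tau_1-\gamma=\frac{(1+\al)(3-q)}6\ \ \text{if }\al\le\tfrac14,\qquad
\tau_2-\gamma=\frac{\al(3-q)(q+9)}{4q-6}\ \ \text{if }\al\ge\tfrac14.
\]
The case $q=3$ of \eqref{Tsai-a} and \eqref{Tsai-b} is contained in (d), where the weight is the same and the integrand is smaller. Part (c) with $R_j=2^j$ contains the two theorems of \cite{CY}.

\item The gain has a simple source. The energy flux crosses every sphere, so we may choose the sphere and use a two dimensional Sobolev inequality. This idea is known for scalar elliptic equations; see Bella and Sch\"affner \cite{BS} and Albritton and Dong \cite{AD}. The difficulty here is that the pressure on a good sphere depends on the velocity near the bad ones. The summation in (c) is a discrete form of the differential inequalities in \cite{BY,CY}.
\end{enumerate}

The next two theorems are for the whole space. They apply to decay rates at which $R^{-1}\int_{R<|x|<2R}|u|^3$ tends to infinity.

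\begin{theorem}[Pointwise decay]\label{th2}
Let $u$ be a solution of \eqref{SNS} in $\R^3$.

(a) Suppose $|u(x)|\le U(|x|)$ for large $|x|$, where $U$ is positive, nonincreasing and
\[
\int^\infty\frac{dR}{R^3U(R)^3}=\infty .
\]
Then $u=0$. In particular, $u=0$ if $|u(x)|\le C|x|^{-2/3}(\log|x|)^{1/3}$ for large $|x|$.

(b) If $u\not\equiv0$, there are $c,R_0>0$ such that
\[
\sup_{R<|x|<LR}|x|^{2/3}|u(x)|\ge c\,(\log L)^{1/3}\qquad\text{for all }R\ge R_0,\ L\ge8.
\]
\end{theorem}

Comments on Theorem \ref{th2}:
\begin{enumerate}
\item There is no smallness condition and no hypothesis on $\nb u$, $\om$ or $p$. To our knowledge, even the case $|u|\le C|x|^{-2/3}$ with arbitrary $C$ was known only under an additional assumption, such as the vorticity bounds in \cite{Llerena,Wu}.

\item By (b), $u=0$ as soon as $|x|^{2/3}|u|$ is bounded on a sequence of annuli $R_j<|x|<L_jR_j$ with $R_j\to\infty$ and $L_j\to\infty$, however slowly $L_j$ grows.
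\end{enumerate}

\begin{theorem}[Tail of the Dirichlet integral]\label{th3}
(a) There is an absolute constant $C$ such that every $D$-solution in $\R^3$ satisfies
\begin{equation}\label{th3a}
\Big(\int_{\R^3}|\nb u|^2\Big)^{4/5}\le C\liminf_{R\to\infty}R^{1/5}\int_{|x|>R}|\nb u|^2.
\end{equation}

(b) A solution in $\R^3$ with $u(x)\to0$ and $\om(x)=o(|x|^{-8/5})$ as $|x|\to\infty$ is zero.
\end{theorem}

Comments on Theorem \ref{th3}:
\begin{enumerate}
\item The usual flux estimate and the Sobolev inequality bound the tail of a nonzero $D$-solution from below by $cR^{-1/3}$. Part (a) raises this to $cR^{-1/5}$.

\item Part (b) improves Wu's pointwise exponent $300/187$. It does not contain his Lorentz space criterion.

\item We do not solve the Liouville problem, which amounts to \eqref{th3a} without the factor $R^{1/5}$. Nor do we reach $u\in L^s$ for a fixed $s>9/2$, or the case $q=3$ of \eqref{th1a}. We make no claim that our exponents are optimal.
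\end{enumerate}

Theorem \ref{th1} follows from Lemma \ref{flux}, which bounds the energy flux by the $L^3$ norm of a \emph{truncation} of $u$. Theorems \ref{th2} and \ref{th3} follow from Lemma \ref{head}, an inequality derived from the head pressure. The head pressure has long been used in this problem \cite{GW,Chae,CW}. The closest argument is that of Wu \cite{Wu}, who, inspired by Lerner \cite{Lerner}, compares its gradient with $\om\times u$ between two level sets. We make the same comparison. In place of Wu's estimates for the quotient of the vorticity by the head pressure, we use a capacity type bound, which is local and needs no decay of $\om$.

The estimates in shells are collected in \S\ref{S2}, and Theorem \ref{th1} is proved in \S\ref{S3}. The head pressure inequality is in \S\ref{S4}. It is applied to Theorem \ref{th2} in \S\ref{S5} and to Theorem \ref{th3} in \S\ref{S6}. We write $X\lec Y$ for $X\le CY$, where $C$ is absolute unless we say otherwise.

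\section{Pressure and Sobolev estimates in shells}\label{S2}

We quote the interior estimate of \v Sver\'ak and Tsai \cite{ST} and its version on annuli. See \cite[Lemmas 3.1 and 3.2]{Tsai}, applied with $F=-u\otimes u$.

\begin{lemma}\label{interior}
Let $(u,p)$ solve \eqref{SNS} in $\R^3$, and let $1<s<\infty$ and $R>0$. With constants depending only on $s$,
\begin{align}
\norm{\nb u}_{L^s(B_R)}&\lec R^{-1}\norm u_{L^s(B_{2R})}+\norm u_{L^{2s}(B_{2R})}^2,\label{int-u}\\
\inf_{c\in\R}\norm{p-c}_{L^s(B_{7R/4}\setminus B_{5R/4})}
&\lec R^{-1}\norm u_{L^s(B_{2R}\setminus B_R)}+\norm u_{L^{2s}(B_{2R}\setminus B_R)}^2.\label{int-p}
\end{align}
\end{lemma}

In the rest of this section $\Om$ is $\R^3$ or $\R^3_+$, and $\Sigma_r=\Om\cap\pd B_r$. For $d\le r$, polar coordinates identify $A(r,d)$ with the product $(r,r+d)\times\Sigma_r$, with bi-Lipschitz constant at most $2$. In particular, the $L^{3/2}$ Poincar\'e inequality holds on $A(r,d)$ with constant $Cr$, uniformly in $d$.

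The next lemma estimates the pressure when a part of $u\otimes u$ is controlled only in $L^1$.

\begin{lemma}\label{pressure}
Let $(u,p)$ solve \eqref{SNS}, $0<h\le R$, $A=A(R,h)$ and $A'=A(R+\frac h4,\frac h2)$. Suppose $u\otimes u=F_1+F_2$ in $A$, where $F_1,F_2$ are bounded and $F_2$ vanishes outside a closed set $Z$. Put
\[
Y=\norm{F_1}_{L^{3/2}(A)}+h^{-1}\norm{F_2}_{L^1(A)},\qquad
J(x)=\int_A\frac{|F_2(y)|}{|x-y|^3}\,dy .
\]
Then there are a constant $c$ and a function $\Pi\ge0$ such that $|p-c|\le\Pi+CJ$ a.e.\ in $A'\setminus Z$, and
\begin{equation}\label{Pi}
\norm\Pi_{L^{3/2}(A')}\lec\norm{\nb u}_{L^{3/2}(A)}+\frac Rh\,Y+\Big(\frac Rh\Big)^{5/3}Y^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho=h/8$. Fix $\theta\in C_c^\infty(B_{1/4}(e_3/2))$ with $\int\theta=1$. For $z\in\Om$ put
\[
G_z=\Om\cap B_\rho(z),\qquad\theta_z(x)=\rho^{-3}\theta\Big(\frac{x-z}\rho\Big),\qquad P(z)=\int p\,\theta_z .
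\]
The set $G_z$ is convex and contains $\supp\theta_z$.

We first estimate $P$. For $x\in A'$ let $m(x)=h^{-3}\int_{\Om\cap B_{2\rho}(x)}|u|^2$ and $M=m+h^{-1}m^{1/2}$. The domain of this integral lies in $A$, so Young's convolution inequality gives $\norm m_{L^{3/2}(A')}\lec Y$. By H\"older's inequality,
\[
\norm M_{L^{3/2}(A')}\lec Y+h^{-1}|A|^{1/3}Y^{1/2}\lec Y+(R/h)^{2/3}Y^{1/2}.
\]
By \eqref{SNS}, $\nb P(z)=\int\big(u\,\De\theta_z+(u\cdot\nb\theta_z)u\big)$. Hence
\begin{equation}\label{gradP}
h|\nb P(z)|+|P(z)-P(x)|\lec M(x)\qquad(x\in A',\ z\in G_x).
\end{equation}
The Poincar\'e inequality on $A'$ gives a constant $c$ with
\[
\norm{P-c}_{L^{3/2}(A')}\lec\frac Rh\norm M_{L^{3/2}(A')} .
\]

We next estimate $p-P(z)$ in $G_z$, for $z\in A'$. Consider the Bogovskii operator
\[
Bf(y)=\int f(x)\,(y-x)\int_1^\infty\theta_z\big(x+s(y-x)\big)s^2\,ds\,dx .
\]
For $f\in C_c^\infty(B_\rho(z))$, the field $Bf$ is smooth, is supported in the convex hull of $\supp f\cup\supp\theta_z$, and satisfies
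\[
\div Bf=f-\theta_z\int f,\qquad\norm{\nb Bf}_{L^3}\lec\norm f_{L^3};
\]
see \cite[Lemma III.3.1]{Galdi} and its proof. The inner integrand vanishes for $s>2\rho/|x-y|$. Differentiating the kernel therefore gives
\begin{equation}\label{kernel}
|\nb Bf(y)|\lec\int\frac{|f(x)|}{|x-y|^3}\,dx\qquad(y\notin\supp f).
\end{equation}
If $f\in C_c^\infty(G_z)$, then $Bf\in C_c^\infty(G_z)$. Testing \eqref{SNS} with it, we get
\[
\int(p-P(z))f=\int(\nb u-F_1):\nb Bf-\int F_2:\nb Bf .
\]
By duality the first term on the right equals $\int\Pi_zf$ for a function $\Pi_z$ with
\[
\norm{\Pi_z}_{L^{3/2}(G_z)}\lec\norm{\nb u-F_1}_{L^{3/2}(G_z)}.
\]
If $f\in C_c^\infty(G_z\setminus Z)$, the second term is at most $C\int J|f|$ in absolute value, by \eqref{kernel}. Thus $|p-P(z)-\Pi_z|\le CJ$ a.e.\ in $G_z\setminus Z$.

Let $\{z_k\}$ be a maximal $\rho$-separated subset of $A'$. The sets $G_{z_k}$ lie in $A$, cover $A'$ and have bounded overlap. In view of \eqref{gradP}, the function
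\[
\Pi=|P-c|+CM+\sum_k1_{G_{z_k}}|\Pi_{z_k}|
\]
has the required properties.
\end{proof}

We also need a Sobolev inequality for functions with small support. Its two terms reflect the three dimensional and the two dimensional behavior of a thin shell.

\begin{lemma}\label{Sobolev}
There is $c_0>0$ with the following property. Let $S=A(r,d)$ with $0<d\le r$, and let $v\in H^1(S)$ vanish outside a set of measure $V\le c_0|S|$. Then
\[
\norm v_{L^3(S)}\lec\big(V^{1/6}+V^{1/3}d^{-1/2}\big)\norm{\nb v}_{L^2(S)}.
\]
\end{lemma}

\begin{proof}
We compute in the product $(r,r+d)\times\Sigma_r$. Norms without a domain are taken over this product. Let $\bar v$ be the average of $v$ in the first variable. Then
\[
\norm{v-\bar v}_2\lec d\norm{\nb v}_2,\qquad\norm{\nb\bar v}_2\le\norm{\nb v}_2,\qquad\norm{\bar v}_3\le\norm v_3 .
\]
The shell satisfies a cone condition with fixed aperture and height comparable to $d$, so $\norm f_6\lec\norm{\nb f}_2+d^{-1}\norm f_2$. Hence $\norm{v-\bar v}_6\lec\norm{\nb v}_2$. The Gagliardo-Nirenberg inequality on $\Sigma_r$ reads
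\[
\norm{\bar v}_{L^6(\Sigma_r)}\lec\norm{\bar v}_{L^3(\Sigma_r)}^{1/2}\norm{\nb\bar v}_{L^2(\Sigma_r)}^{1/2}+r^{-1/3}\norm{\bar v}_{L^3(\Sigma_r)}.
\]
Together with H\"older's inequality, these estimates give
\[
\norm v_3\lec V^{1/6}\norm v_6\lec V^{1/6}\Big(\norm{\nb v}_2+d^{-1/4}\norm v_3^{1/2}\norm{\nb v}_2^{1/2}+|S|^{-1/6}\norm v_3\Big).
\]
The last term is absorbed if $c_0$ is small. Young's inequality applied to the middle term finishes the proof.
\end{proof}

\section{Annuli}\label{S3}

Here $\Om$ is $\R^3$ or $\R^3_+$, and $D(r)=\int_{\Om\cap B_r}|\nb u|^2$. Multiply \eqref{SNS} by $u$ and integrate over $\Om\cap B_r$. Since $u=0$ on $\pd\Om$, we get for any constant $c$
\begin{equation}\label{energy}
D(r)=\int_{\Sigma_r}\Big(u\cdot\pd_ru-\big(\tfrac12|u|^2+p-c\big)\,u\cdot\frac x{|x|}\Big).
\end{equation}

\begin{lemma}\label{flux}
Let $0<h\le R$, $D=D(R)>0$ and $e=D(R+h)-D(R)\le D$. If $\la>0$ satisfies $h\la^2\ge e$ and $R^2\la^3\ge D$, then
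\begin{equation}\label{flux-eq}
D\lec\max\Big\{\frac Rh,\ \frac{R^{5/2}}{h^3D^{1/2}}\Big\}\,\Phi,\qquad
\Phi=\frac1h\int_{A(R,h)}\min\{|u|,\la\}^3 .
\end{equation}
\end{lemma}

\begin{proof}
Write $A=A(R,h)$. We have $\Phi>0$, since otherwise \eqref{energy} gives $D=0$. Define $\ell>0$ by $\Phi=\la^3\ell^2$. If $32\ell^2\ge c_0R^2$, then $D\le R^2\la^3\lec\Phi$ and we are done. So assume $32\ell^2<c_0R^2$.

\emph{Step 1. A stopping time in the radial variable.}
For an interval $I\subset[R,R+h]$ put
\[
S_I=\{x\in\Om:|x|\in I\},\qquad
\mu(I)=\int_{S_I}\Big(\frac{|\nb u|^2}{\la^2}+\frac{\min\{|u|,\la\}^3}\Phi\Big).
\]
Then $\mu([R,R+h])\le2h$. Let $v=(|u|-\la)_+$. Suppose that $|I|=d$ and $\mu(I)\le32d$. Then
\[
|S_I\cap\{v>0\}|\le32d\ell^2\le c_0|S_I|,\qquad\int_{S_I}|\nb v|^2\le32d\la^2,
\]
and Lemma \ref{Sobolev} gives $\norm v_{L^3(S_I)}\lec\la(d^{2/3}\ell^{1/3}+d^{1/3}\ell^{2/3})$. Using H\"older's inequality for the second bound, we obtain
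\begin{equation}\label{two}
\int_{S_I}v^3\lec d\,\Phi\ \ \text{if }d\le\ell,\qquad
\int_{S_I}v^2\lec d^{5/3}\Phi^{2/3}\ \ \text{if }d\ge\ell/2 .
\end{equation}

Let $n\ge0$ be the least integer with $2^{-n}h\le\ell$. Among the dyadic subintervals of $[R,R+h]$ of length at least $2^{-n}h$, let $I_j$ be the maximal ones with $\mu(I_j)>16|I_j|$. There may be none, and the whole interval is not one of them. With $d_j=|I_j|$, we have
\[
d_j>\ell/2,\qquad\mu(I_j)\le32d_j,\qquad\sum_jd_j\le h/8 .
\]
Let $Z$ be the closure of $\bigcup_jS_{I_j}$. The rest of $[R,R+h]$ consists of dyadic intervals $I$ of length $2^{-n}h\le\ell$ with $\mu(I)\le16|I|$. Since $|u|=\min\{|u|,\la\}+v$, the first bound in \eqref{two} gives
\begin{equation}\label{good}
\int_{A\setminus Z}|u|^3\lec h\Phi .
\end{equation}

\emph{Step 2. The pressure.}
Let $F_2=(u\otimes u)1_{Z\cap\{|u|>2\la\}}$ and $F_1=u\otimes u-F_2$. Then $|F_2|\le4v^2$. By \eqref{good} and \eqref{two},
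\[
\int_A|F_1|^{3/2}\lec h\Phi,\qquad\int_{S_{I_j}}|F_2|\lec d_j^{5/3}\Phi^{2/3}.
\]
Thus Lemma \ref{pressure} applies with $Y\lec(h\Phi)^{2/3}$. Since $\norm{\nb u}_{L^{3/2}(A)}\lec(R^2h)^{1/6}e^{1/2}$, it gives
\begin{equation}\label{Pi2}
h^{-2/3}\big\||\nb u|+\Pi\big\|_{L^{3/2}(A')}\lec
X:=\frac{R^{1/3}}{h^{1/2}}\,e^{1/2}+\frac Rh\,\Phi^{2/3}+\frac{R^{5/3}}{h^2}\,\Phi^{1/3}.
\end{equation}

Let $\mathcal G=(R+\frac h4,R+\frac{3h}4)\setminus\bigcup_j2I_j$, where $2I_j$ is the concentric interval of length $2d_j$. Then $|\mathcal G|\ge h/4$. For $r\in\mathcal G$ and $y\in S_{I_j}$,
\[
\int_{\pd B_r}\frac{dS_x}{|x-y|^{9/2}}=\frac{2\pi r}{|y|}\int_{|r-|y||}^{r+|y|}s^{-7/2}\,ds\lec\dist(r,I_j)^{-5/2}.
\]
By Minkowski's inequality,
\[
\norm J_{L^{3/2}(\Sigma_r)}\lec\Phi^{2/3}\sum_j\Big(\frac{d_j}{\dist(r,I_j)}\Big)^{5/3}.
\]
This is a sum of Marcinkiewicz type (compare \cite[Chapter I]{Stein}). The integral of its $j$th term over the complement of $2I_j$ is $Cd_j$. Hence
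\begin{equation}\label{J}
\int_{\mathcal G}\norm J_{L^{3/2}(\Sigma_r)}\,dr\lec h\,\Phi^{2/3}.
\end{equation}

\emph{Step 3. A good sphere.}
By \eqref{good}, \eqref{Pi2}, \eqref{J} and Chebyshev's inequality, there is $r\in\mathcal G$ such that
\[
\norm u_{L^3(\Sigma_r)}\lec\Phi^{1/3},\qquad
\big\||\nb u|+|u|^2+|p-c|\big\|_{L^{3/2}(\Sigma_r)}\lec X .
\]
By \eqref{energy}, $D\le D(r)\lec\Phi^{1/3}X$. We use $e\le D$ and Young's inequality on the first term of $X$. Since $R^{2/3}h^{-1}\le R^{5/3}h^{-2}$, this yields
\[
D\lec\frac Rh\,\Phi+\frac{R^{5/3}}{h^2}\,\Phi^{2/3}.
\]
Whichever of the two terms is larger, \eqref{flux-eq} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
In (a) we may take $L\le2$. Then (a) and (b) are cases of (c), with constant $g_j$ and a sufficiently sparse sequence $R_j$.

Let $u\not\equiv0$ and $\nu=(3-q)/2$. In this proof constants may depend on $u$ and $q$. We claim that there is $R_0\ge1$ such that for $R\ge R_0$ and $0<h\le R$, with $A=A(R,h)$ and $\ka=\ka(R,h)$,
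\begin{equation}\label{claim1}
\frac\ka h\int_A|u|^q\min\{|u|,h^{-1/2}\}^{3-q}\gtrsim1
\end{equation}
and
\begin{equation}\label{claim2}
\Big(\frac\ka{h^{1+\nu}}\int_A|u|^q\Big)^{-1/\nu}\lec\Psi(R+h)-\Psi(R)+hR^{-4/3},
\end{equation}
where $\Psi$ is a bounded nondecreasing function on $[R_0,\infty)$. The first inequality excludes (d). Under (c), the left side of \eqref{claim2} for the $j$th shell is at least $1/g_j$, while the right side is summable over disjoint shells. So (c) is excluded too.

If $u$ is a nonzero constant, both claims hold with $\Psi=0$, because $\ka\ge1$, $|A|\gtrsim R^2h$ and $\nu\le3/2$. Otherwise choose $R_0\ge1$ with $D(R_0)>0$.

Fix $\eta>0$. We look for a subshell of $A$ in which $D$ at most doubles. For $k\ge0$ let $r_k$ be the least $r\in[R,R+h]$ with $D(r)\ge2^kD(R)$, and let $r_k=R+h$ if there is no such $r$. The differences $r_{k+1}-r_k$ add up to $h$. So for some $k$,
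\[
s:=r_{k+1}-r_k\ge(1-2^{-\eta})\,2^{-\eta k}h .
\]
Put $r=r_k$, $D=D(r)$ and $e=D(r+s)-D(r)$. Then $D=2^kD(R)\ge2^kD(R_0)$, $e\le D$, and $h/s\lec D^\eta$. Let
\[
\Lambda^2=\frac eh+D^{2/3}R^{-4/3}.
\]
Lemma \ref{flux} applies in $A(r,s)$ with $\la=(h/s)^{1/2}\Lambda$. We have $\ka(r,s)\lec(h/s)^3\ka$ and $\min\{|u|,\la\}\le(h/s)^{1/2}\min\{|u|,\Lambda\}$. The total power of $h/s$ that appears is $3+1+\frac32<6$. Since $D\gtrsim1$, we get
\begin{equation}\label{master}
D^{1-6\eta}\lec\frac\ka h\int_A\min\{|u|,\Lambda\}^3 .
\end{equation}

Let $q>1$, so that $\nu<1$. Choose $\eta$ such that $\sigma:=(1-6\eta)/\nu>1$. Since $\Lambda^2\lec D/h$ and $D\gtrsim1$,
\[
\min\{|u|,\Lambda\}^3\lec D^\nu|u|^q\min\{|u|,h^{-1/2}\}^{3-q},
\]
and \eqref{claim1} follows from \eqref{master}. If we use $\min\{|u|,\Lambda\}^3\le|u|^q\Lambda^{2\nu}$ instead, we find
\[
\Big(\frac\ka{h^{1+\nu}}\int_A|u|^q\Big)^{-1/\nu}\lec\frac{h\Lambda^2}{D^\sigma}
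\lec\frac e{D^\sigma}+hR^{-4/3}
\lec\int_{D(r)}^{D(r+s)}\frac{dt}{t^\sigma}+hR^{-4/3}.
\]
This gives \eqref{claim2} with $\Psi(R)=-D(R)^{1-\sigma}$.

If $\nb u\in L^2(\Om)$, then $D$ is bounded above as well as below, and all its powers may be dropped. The same computations, with $\eta=1$ and $\Psi(R)=D(R)$, then prove both claims for $0\le q<3$.
\end{proof}

\section{Head pressure estimate}\label{S4}

From now on $\Om=\R^3$. Put $H=-p-\frac12|u|^2$ and $\cL=-\De+u\cdot\nb$. Then
\begin{equation}\label{Heq}
\nb H=\om\times u+\curl\om,\qquad\cL H=|\om|^2 .
\end{equation}
The first identity is a rewriting of \eqref{SNS}. It gives $\De H=u\cdot\curl\om-|\om|^2$ and $u\cdot\nb H=u\cdot\curl\om$, and hence the second. The additive constant in $H$ is arbitrary, and we use no information on the sign of $H$. For a compactly supported Lipschitz function $\phi$ define
\[
K(\phi)=\int\big(|\nb\phi|^2+|u\cdot\nb\phi|\big).
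\]

\begin{lemma}\label{head}
Let $(u,p)$ solve \eqref{SNS} in $\R^3$. Let $\chi\in C_c^\infty(\R^3)$, let $\phi$ be Lipschitz with $0\le\phi\le\chi\le1$, and put $\psi=\chi-\phi$. Then
\begin{equation}\label{head-eq}
\Big(\int\phi^2|\om|^2\Big)^2\lec K(\phi)\Big(\int\big(\psi^2|u|^2+|\nb\psi|^2\big)|\om|^2+\int H^2\,\big|\De\chi^2+u\cdot\nb\chi^2\big|\Big).
\end{equation}
\end{lemma}

\begin{proof}
Fix $t>0$ and define
\[
\be(s)=\min\{s_+/t,1\},\qquad g(s)=\int_0^s\be,\qquad f(s)=g(s)-g(-s)-s .
\]
Then $0\le g(s)\le s^2/(2t)$, $f'(s)=-(1-|s|/t)_+$ and $|f|\le t/2$. Put $\be_\pm=\be(\pm H)$ and
\[
\mu_+=(1-\be_+)|\om|^2+t|\nb\be_+|^2,\qquad\mu_-=\be_-|\om|^2+t|\nb\be_-|^2 .
\]
Both are nonnegative. The functions $g(\pm H)$ belong to $W^{2,\infty}_{\rm loc}$, and $\pm\nb\be_\pm\cdot\nb H=t|\nb\be_\pm|^2$ a.e. So \eqref{Heq} and the chain rule give
\begin{equation}\label{three}
\cL[g(H)]=\be_+|\om|^2-t|\nb\be_+|^2,\qquad\cL[g(-H)]=-\mu_-,\qquad\cL[f(H)]=\mu_--\mu_+ .
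\end{equation}

Test the first two identities with $\chi^2$, and move all derivatives onto $\chi^2$. We get
\begin{equation}\label{outer}
\int\chi^2\be_+|\om|^2\le t\int\chi^2|\nb\be_+|^2+\mathcal E,\qquad\int\chi^2\mu_-\le\mathcal E,
\end{equation}
where $\mathcal E=\frac1{2t}\int H^2|\De\chi^2+u\cdot\nb\chi^2|$. Test the third with $\phi^2$. Since $|\nb[f(H)]|\le t(|\nb\be_+|+|\nb\be_-|)$ a.e.,
\begin{align*}
\int\phi^2(\mu_+-\mu_-)
&\le2t\int\phi|\nb\phi|\big(|\nb\be_+|+|\nb\be_-|\big)+t\int|u\cdot\nb\phi|\\
&\le\frac12\int\phi^2(\mu_++\mu_-)+4tK(\phi).
\end{align*}
By \eqref{outer} and $\phi\le\chi$, this implies
\begin{equation}\label{inner}
\int\phi^2\mu_+\le3\mathcal E+8tK(\phi).
\end{equation}
Now use \eqref{outer}, $\chi^2\le2\phi^2+2\psi^2$ and \eqref{inner}:
\begin{equation}\label{sum}
\begin{split}
\int\phi^2|\om|^2&\le\int\phi^2(1-\be_+)|\om|^2+\int\chi^2\be_+|\om|^2\\
&\le2\int\phi^2\mu_++2t\int\psi^2|\nb\be_+|^2+\mathcal E\\
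&\le16tK(\phi)+7\mathcal E+2t\int\psi^2|\nb\be_+|^2 .
\end{split}
\end{equation}

For the last integral we use the first identity in \eqref{Heq}. As $\curl(\psi^2\nb\be_+)=2\psi\nb\psi\times\nb\be_+$ in distributions,
\begin{align*}
t\int\psi^2|\nb\be_+|^2&=\int\psi^2\nb\be_+\cdot\nb H
=\int\psi^2\nb\be_+\cdot(\om\times u)+2\int\psi\,(\nb\psi\times\nb\be_+)\cdot\om\\
&\le\norm{\psi\nb\be_+}_{L^2}\,\big\|(\psi|u|+2|\nb\psi|)\,\om\big\|_{L^2}.
\end{align*}
Hence $t\int\psi^2|\nb\be_+|^2\le t^{-1}\int(\psi|u|+2|\nb\psi|)^2|\om|^2$. Denote by $N$ the sum of the two integrals on the right side of \eqref{head-eq}. Then \eqref{sum} gives $\int\phi^2|\om|^2\lec tK(\phi)+N/t$ for every $t>0$. Taking the infimum over $t$ proves the lemma.
\end{proof}

For the applications, fix $\zeta\in C_c^\infty(B_{7/4})$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{5/4}$. We write
\[
\zeta_R(x)=\zeta(x/R),\qquad W(R)=\int_{B_R}|\om|^2 .
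\]

\section{Pointwise decay}\label{S5}

The main step toward Theorem \ref{th2} is the following discrete statement.

\begin{lemma}\label{discrete}
Let $u$ be a solution in $\R^3$ with $\om\not\equiv0$. There is $R_0>0$ with $W(R_0)>0$ and the following property. Let $\rho_0\ge R_0$ and $\rho_{n+1}\ge2\rho_n$ for $0\le n\le N$. Let $U_0,\dots,U_N$ be positive numbers with $U_{n+1}\le U_n/2$, and suppose that $|u|\le U_n$ for $\rho_n\le|x|\le\rho_{n+1}$. Then
\[
\sum_{n=0}^N\frac1{\rho_n^2U_n^3}\lec\frac1{W(\rho_0)} .
\]
\end{lemma}

\begin{proof}
Put $a_n=\rho_n^{-2}U_n^{-3}$, $W_n=W(\rho_n)$, $w_n=W_{n+1}-W_n$ and $\chi_n=\zeta_{\rho_n}$. By \eqref{int-p} with $s=2$, for each $n$ we can choose the additive constant in $H$ so that
\begin{equation}\label{Hn}
\norm H_{L^2(B_{7\rho_n/4}\setminus B_{5\rho_n/4})}\lec\rho_n^{3/2}\Big(\frac{U_n}{\rho_n}+U_n^2\Big).
\end{equation}
The function $\De\chi_n^2+u\cdot\nb\chi_n^2$ is supported in this annulus and is bounded by $C(\rho_n^{-2}+U_n\rho_n^{-1})$. Testing $\cL H=|\om|^2$ with $\chi_n^2$ thus gives $W_n\lec U_n(1+\rho_nU_n)^2$. If $\rho_nU_n\le1$, this implies $R_0W(R_0)\le\rho_nW_n\lec1$, which is false once $R_0$ is large. Fix such an $R_0$. Then
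\begin{equation}\label{basic}
\rho_nU_n\ge1,\qquad a_nW_n\lec1 .
\end{equation}

For $n<m\le N$ apply Lemma \ref{head} with $\phi=\chi_n$ and $\chi=\chi_m$, normalizing $H$ on the $m$th annulus. By \eqref{basic}, $K(\chi_n)\lec\rho_n^2U_n$. The function $\psi$ is supported in $\rho_n\le|x|\le\rho_{m+1}$, and $\psi|u|+|\nb\psi|\lec U_k$ for $\rho_k\le|x|\le\rho_{k+1}$, $n\le k\le m$. With \eqref{Hn} we obtain
\[
W_n^2\lec\rho_n^2U_n\Big(\sum_{k=n}^mU_k^2w_k+\rho_m^2U_m^5\Big).
\]
Since $U_k\le2^{n-k}U_n$ for $k\ge n$, it follows that
\begin{equation}\label{pair}
a_nW_n^2\lec\sum_{k=n}^m4^{n-k}w_k+\frac{4^{n-m}}{a_m}\qquad(n<m).
\end{equation}

Fix $i\ge0$, and put $\Lambda=2^iW_0$ and $b_n=\Lambda a_n$. The indices $n\le N$ with $\Lambda\le W_n<2\Lambda$ are consecutive. It suffices to prove $\sum b_n\lec1$ over these indices, since we can then divide by $\Lambda$ and sum over $i$.

Each of these $b_n$ is bounded by \eqref{basic}. So we may discard the last index; call the remaining set $\mathcal N$. Then $\sum_{k\in\mathcal N}w_k\le\Lambda$. The numbers
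\[
s_n=\frac1\Lambda\sum_{k\in\mathcal N,\ k\ge n}4^{n-k}w_k
\]
therefore satisfy $\sum_{n\in\mathcal N}s_n\le4/3$. By \eqref{pair}, there is an absolute constant $C_1$ with
\[
b_n\le C_1\Big(s_n+\frac{4^{n-m}}{b_m}\Big)\qquad(n,m\in\mathcal N,\ n<m).
\]
The indices with $b_n\le2C_1s_n$ contribute at most $3C_1$ to the sum. Any two distinct indices $n,m$ among the others satisfy $b_nb_m\le2C_14^{-|n-m|}$. If there are such other indices, let $n_*$ maximize $b_n$ among them. For each of them with $n\ne n_*$,
\[
b_n^2\le b_nb_{n_*}\le2C_14^{-|n-n_*|}.
\]
As $b_{n_*}\lec1$, their contribution is bounded as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $u\not\equiv0$. We claim that there are $R_0$ and $C_u$, depending only on $u$, such that
\begin{equation}\label{Osgood}
\int_{R_1}^{R_2/4}\frac{dR}{R^3U(R)^3}\le C_u
\end{equation}
whenever $R_1\ge R_0$, $R_2\ge4R_1$, and $|u(x)|\le U(|x|)$ for $R_1\le|x|\le R_2$ with $U$ positive and nonincreasing. Part (a) follows by letting $R_2\to\infty$. For (b), let $M$ be any number larger than the supremum there, and take $U(r)=Mr^{-2/3}$. Then \eqref{Osgood} gives $C_uM^3\ge\log(L/4)\ge\frac13\log L$.

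If $\om\equiv0$, then $u$ is harmonic, so $\max_{|x|=R}|u|$ is nondecreasing in $R$. For large $R_0$ this bounds $U$ from below by a positive constant, and \eqref{Osgood} holds.

Otherwise take $R_0$ from Lemma \ref{discrete}. Consider the radii $r_k=2^kR_1$, $k\ge0$, with $2r_k\le R_2$. The last one exceeds $R_2/4$. By monotonicity, the integral in \eqref{Osgood} is at most $C\sum_kr_k^{-2}U(r_k)^{-3}$. Let $k_0=0$, and let $k_{n+1}$ be the first $k$ with $U(r_k)\le\frac12U(r_{k_n})$, as long as there is one. This defines $k_0<\dots<k_N$. Put $\rho_n=r_{k_n}$, $U_n=U(\rho_n)$ and $\rho_{N+1}=2\rho_N$. For $k_n\le k<k_{n+1}$, and for all $k\ge k_N$ when $n=N$,
\[
r_k^{-2}U(r_k)^{-3}\le8\cdot4^{k_n-k}\rho_n^{-2}U_n^{-3}.
\]
So the integral is at most $C\sum_n\rho_n^{-2}U_n^{-3}$, which is at most $C/W(R_0)$ by Lemma \ref{discrete}.
\end{proof}

\section{Tail of the Dirichlet integral}\label{S6}

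Here we have no pointwise decay rate for $u$. Instead we choose $\phi$ in Lemma \ref{head} equal to $1$ wherever $u$ is large.

\begin{proof}[Proof of Theorem \ref{th3}]
(a) Let $T(R)=\int_{|x|>R}|\nb u|^2$. By the Sobolev inequality in exterior domains \cite[Theorem II.6.1]{Galdi} and scaling, a $D$-solution satisfies
\begin{equation}\label{extSob}
\norm u_{L^6(|x|>R)}\lec T(R)^{1/2}.
\end{equation}
In particular $u\in L^6(\R^3)$, and integration by parts gives $\int|\om|^2=\int|\nb u|^2$.

Take $\chi=\zeta_\rho$ in Lemma \ref{head} and let $\rho\to\infty$. By \eqref{int-p} with $s=3$, we can normalize $H$ so that its $L^3$ norm on $B_{7\rho/4}\setminus B_{5\rho/4}$ stays bounded. Also
\[
\norm{\De\zeta_\rho^2+u\cdot\nb\zeta_\rho^2}_{L^3}\lec\rho^{-1}+\rho^{-1/2}\norm u_{L^6}\to0 .
\]
Hence, for every compactly supported Lipschitz function $0\le\phi\le1$,
\begin{equation}\label{global}
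\Big(\int\phi^2|\om|^2\Big)^2\lec K(\phi)\int\big((1-\phi)^2|u|^2+|\nb\phi|^2\big)|\om|^2 .
\end{equation}

Fix $R>0$. Put $\e=T(R)+1/R$ and $\la=(\e/R)^{1/2}$, so that $\la\ge1/R$. By \eqref{extSob}, the field $\tilde u=(1-\zeta_R)u$ satisfies $\norm{\tilde u}_{L^6}+\norm{\nb\tilde u}_{L^2}\lec\e^{1/2}$. Define
\[
f(x)=\frac1\la\int e^{-\la|x-y|}|\tilde u(y)|^4\,dy,\qquad
\phi=\max\big\{\zeta_{3R},\ \min\{(f-1)_+,1\}\big\}.
\]
The function $f$ is bounded and tends to zero at infinity. Differentiating either factor of the convolution, we get
\begin{equation}\label{gradf}
|\nb f|\le\la f,\qquad\norm{\nb f}_{L^1}\lec\la^{-4}\norm{\tilde u}_{L^6}^3\norm{\nb\tilde u}_{L^2}\lec\la^{-4}\e^2 .
\end{equation}
So $\phi$ is Lipschitz with compact support, and $\nb\phi=0$ a.e.\ on $\{\phi=1\}$.

Suppose $\phi(x)<1$. Then $|x|>3R$ and $f(x)<2$, and $\tilde u=u$ in $B_{1/\la}(x)$. The rescaled solution $\la^{-1}u(x+\la^{-1}y)$ is therefore bounded in $L^4(B_1)$ by an absolute constant. Apply \eqref{int-u} and the Sobolev embedding with $s=2,3,4$ in turn. This bounds the rescaled solution in $L^6(B_{1/2})$, $L^8(B_{1/4})$ and $L^\infty(B_{1/8})$. Together with \eqref{gradf}, we obtain
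\begin{equation}\label{small}
|u|+|\nb f|+|\nb\phi|\lec\la\qquad\text{a.e.\ on }\{\phi<1\}.
\end{equation}
By \eqref{small}, \eqref{gradf} and \eqref{extSob},
\[
K(\phi)\lec K(\zeta_{3R})+\la\norm{\nb f}_{L^1}\lec R+R^{3/2}\e^{1/2}+\la^{-3}\e^2\lec R^{3/2}\e^{1/2}.
\]
By \eqref{small} again, the last integral in \eqref{global} is at most $C\la^2\e=C\e^2/R$. Thus
\[
W(3R)^2\lec R^{1/2}\big(T(R)+1/R\big)^{5/2}.
\]
Raise this to the power $2/5$ and let $R\to\infty$ to get \eqref{th3a}.

(b) The Biot-Savart integral $w$ of $\om$ converges absolutely, and
\[
|w(x)|\lec\int\frac{|\om(y)|}{|x-y|^2}\,dy=o(|x|^{-3/5}).
\]
Since $-\De w=\curl\om=-\De u$, the difference $u-w$ is harmonic and tends to zero. So $u=w$. For $\xi\in C_c^\infty(\R^3)$,
\[
\int|\nb(\xi u)|^2=\int\big(|\curl(\xi u)|^2+|\div(\xi u)|^2\big)\lec\int\big(\xi^2|\om|^2+|\nb\xi|^2|u|^2\big).
\]
With $\xi=\zeta_{2R}-\zeta_{R/2}$ this gives $\int_{R<|x|<2R}|\nb u|^2=o(R^{-1/5})$. Summing over dyadic annuli, we see that $u$ is a $D$-solution with $T(R)=o(R^{-1/5})$. By (a), $u=0$.
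\end{proof}

\end{document}
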